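\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The dichromate of a gain graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

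\begin{document}
\maketitle

\begin{abstract}
\noindent
Goodall, Litjens, Regts and Vena showed that one trivariate polynomial enumerates the nowhere-zero flows, proper colorings and nowhere-zero tensions of a signed graph. We extend all three enumerations to gain graphs over an arbitrary group $K$, with values in any finite group $G$ on which $K$ acts (abelian in the case of flows), and determine exactly how large a polynomial is needed.

For finite $K$ and abelian coefficients, the least number of variables of any polynomial that evaluates to the numbers of flows and colorings is $h(K)+1$. Here $h(K)$ is the number of conjugacy classes of subgroups of $K$ that are cyclic modulo a normal subgroup of prime power order. The minimum is attained by an explicit polynomial read off from the covering graph. If nonabelian groups of colors are admitted, every conjugacy class of subgroups needs a variable. The number of nowhere-zero tensions is a sum of evaluations indexed by $1$-cocycles, and we find the least possible number of evaluation points. For nontrivial $G$, one point suffices exactly when $H^1(K,G)$ is trivial.
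\end{abstract}

\section{Introduction}

A gain graph is a graph whose oriented edges are labelled by elements of a group $K$, the label being inverted when the edge is reversed. The trivial group gives graphs and the group of order two gives signed graphs. The general theory, including its matroids and chromatic invariants, is largely due to Zaslavsky~\cite{zas89,zas95,zas09}. Whenever $K$ acts by automorphisms on a finite group $G$, a gain graph has $G$-colorings and $G$-tensions, and also $G$-flows if $G$ is abelian.

Tutte~\cite{tutte54} introduced the dichromate of a graph as a common generalization of the chromatic and flow polynomials. Goodall, Litjens, Regts and Vena~\cite{glrv} found its counterpart for signed graphs, where $K=\{\pm1\}$ acts on an abelian group by negation. Their trivariate Tutte polynomial gives the numbers of nowhere-zero flows and proper colorings as evaluations, and the number of nowhere-zero tensions of a connected unbalanced signed graph as a combination of two evaluations.

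We prove these enumerations for every gain group and every action. Our main results, Theorems~\ref{thm:tau} and~\ref{thm:variables}, say that the formulas obtained are optimal both in the number of evaluation points and in the number of variables.

\paragraph{Flows}
Beck and Zaslavsky~\cite{beck06} enumerated nowhere-zero flows of signed graphs in groups of odd order. DeVos, Rollov\'a and \v S\'amal~\cite{devos19} showed that in general the count depends only on $|G|$ and $|G/2G|$. Subset expansions appear in~\cite{glrv,qian19}; see also Chen~\cite{chen25}. For a gain graph the role of $G/2G$ is taken by the groups of coinvariants $G_H$, where $H$ runs over the subgroups of $K$ (Theorem~\ref{thm:flows}). Their orders are not independent. For finite $K$, two modules give the same flow numbers precisely when $|G_C|$ agrees for all \emph{hypoelementary} subgroups $C$, those having a normal subgroup of prime power order with cyclic quotient (Corollary~\ref{cor:tutte}).

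\paragraph{Tensions and colorings}
Colorings of gain graphs from an arbitrary $K$-set were enumerated by Zaslavsky~\cite{zas09}. Tensions of signed graphs were studied by Chen and Wang~\cite{chen09}, and were shown in~\cite{glrv} to split into classes indexed by $G/2G$. We show that in general every tension, abelian or not, comes from a coloring once the action of $K$ on $G$ has been twisted by a $1$-cocycle. This gives the number of nowhere-zero tensions as a sum of evaluations (Theorem~\ref{thm:tensions}). After collecting equal terms, the sum cannot be shortened by any choice of points (Theorem~\ref{thm:tau}).

\paragraph{The number of variables}
It is shown in~\cite{glrv} that Zaslavsky's bivariate dichromatic polynomial does not count the flows of a signed graph. This leaves open whether another bivariate polynomial could count both flows and colorings. We show that none can, and solve the same problem for every gain group. For finite $K$, let $s(K)$ be the number of conjugacy classes of subgroups and $h(K)$ the number of these that are hypoelementary. The least number of variables is $h(K)+1$ for abelian coefficients and $s(K)+1$ when nonabelian groups of colors are allowed (Theorem~\ref{thm:variables}). Thus three variables suffice only when $|K|$ is $1$ or a prime. Infinite groups are settled by Corollary~\ref{cor:infinite}. Hypoelementary subgroups enter through a theorem of Conlon on permutation modules, which is the one substantial result that we quote.

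\paragraph{Summary of enumerative results}
Table~\ref{tab} lists the evaluation points for the two polynomials of Section~\ref{sec:poly}. The polynomial $T_\Phi$ has $s(K)+1$ variables when $K$ is finite, and the dichromate $D_\Phi$ has $h(K)+1$. For signed graphs, the column for $T_\Phi$ becomes Table~1 of~\cite{glrv}.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|c|c|c|}
\hline
 & $T_\Phi(X,Y,(Z_H))$ & $D_\Phi(v,\uu)$ & Theorem\\ \hline
nowhere-zero flows & $(0,\,1-|G|,\,1-|G_H|)$ & $(-|G|,\uu(\widehat G))$ & \ref{thm:flows}\\ \hline
proper colorings & $\big(1-|G|,\,0,\,1-\frac{|G^H|}{|G|}\big)$ & $(-1,\uu(G))$ & \ref{thm:colorings}\\ \hline
nowhere-zero tensions & $\big(1-|G|,\,0,\,1-\frac{|({}_zG)^H|}{|G|}\big)$ & $(-1,\uu^z(G))$ & \ref{thm:tensions}\\ \hline
\end{tabular}
\caption{Evaluation points. The column for $D_\Phi$ assumes that $K$ is finite and $G$ abelian. In the last row one sums over the cocycles $z$.}\label{tab}
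\end{table}

\paragraph{Organization}
Section~\ref{sec:prelim} collects what we need about gain graphs and group actions. The polynomials are defined and compared with earlier ones in Section~\ref{sec:poly}, and their recurrence is given in Section~\ref{sec:dc}. Sections~\ref{sec:flows}--\ref{sec:tensions} contain the enumerations, and Section~\ref{sec:variables} determines the number of variables.

\section{Gain graphs and group actions}\label{sec:prelim}

\subsection{Gain graphs}

Graphs are finite and may have loops and multiple edges. Each edge, loops included, gives two opposite arcs $e$ and $\bar e$, and the arc $e$ runs from $e^-$ to $e^+$. We identify each edge with one of its arcs. A \emph{$K$-gain graph} $\Phi$ is a graph $(V,E)$ with a map $\varphi$ from arcs to $K$ such that $\varphi(\bar e)=\varphi(e)^{-1}$. The gain of a walk $W=e_1\cdots e_m$ is $\varphi(W)=\varphi(e_1)\cdots\varphi(e_m)$. \emph{Switching} by $\eta:V\to K$ replaces $\varphi(e)$ by $\eta(e^-)^{-1}\varphi(e)\eta(e^+)$.

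The gains of the closed walks at a vertex form a finitely generated subgroup of $K$, the \emph{holonomy group}. Up to conjugacy it is unchanged by switching and by moving the vertex within its component. A connected gain graph can be switched so that a spanning tree has all gains $1$, and the remaining gains then generate the holonomy group. A component is \emph{balanced} if its holonomy group is trivial. We call $\Phi$ \emph{full} if it is connected and its holonomy group is $K$. After switching, every connected gain graph is a full gain graph over its own holonomy group.

For $A\subseteq E$, let $\cH(A)$ be the list of holonomy groups of the components of $(V,A)$, one for each component. Let $k(A)$ be the number of these components and $k_b(A)$ the number that are balanced.

For finite $K$, the \emph{covering graph} of $(V,A)$ has vertex set $K\times V$ and an edge from $(a,e^-)$ to $(a\varphi(e),e^+)$ for each $a\in K$ and $e\in A$. The group $K$ acts on it by left multiplication, and its components form the $K$-set
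\[
\Omega_A\cong\bigsqcup_{H\in\cH(A)}K/H .
\]

\subsection{Group actions}

All $K$-sets are finite. A \emph{$K$-group} is a finite group on which $K$ acts by automorphisms, and a \emph{$K$-module} is an abelian $K$-group, written additively. We write $S^H$ for the set of points of $S$ fixed by $H$. For a module $G$ we put $G_H=G/\langle g-ag:g\in G,\,a\in H\rangle$. The characters of $G_H$ are the $H$-fixed elements of the dual module $\widehat G=\Hom(G,\C^\times)$, so
\begin{equation}\label{eq:dual}
|G_H|=|\widehat G^{\,H}|.
\end{equation}
We shall use Dedekind's lemma: distinct monoid homomorphisms into $(\C,\times)$ are linearly independent.

For the rest of this section $K$ is finite. A subgroup is \emph{$p$-hypoelementary} if it has a normal $p$-subgroup with cyclic quotient, and \emph{hypoelementary} if this holds for some prime $p$. The property passes to subgroups and quotients. Let $\cC$ be a set of representatives for the conjugacy classes of hypoelementary subgroups of $K$, so that $|\cC|=h(K)$. Below, $\Z_p$ is the ring of $p$-adic integers.

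\begin{theorem}[Conlon~\cite{conlon}; see {\cite[Section 3.5]{bouc}}]\label{thm:conlon}
Let $\Omega,\Omega'$ be $K$-sets and $p$ a prime. The permutation modules $\Z_p\Omega$ and $\Z_p\Omega'$ are isomorphic over $\Z_pK$ if and only if $|\Omega^C|=|\Omega'^C|$ for every $p$-hypoelementary subgroup $C$ of $K$.
\end{theorem}

Let $\Map_K(\Omega,G)$ be the set of equivariant maps from $\Omega$ to $G$. Its size is multiplicative under disjoint unions in $\Omega$ and direct products in $G$, and $|\Map_K(K/H,G)|=|G^H|$.

\begin{lemma}\label{lem:maps}
We have $|\Map_K(\Omega,G)|=|\Map_K(\Omega',G)|$ for every $K$-module $G$ if and only if $|\Omega^C|=|\Omega'^C|$ for every $C\in\cC$.
\end{lemma}

\begin{proof}
A module is the direct sum of its Sylow subgroups. If $G$ is a $p$-group then $\Map_K(\Omega,G)=\Hom_{\Z_pK}(\Z_p\Omega,G)$. So the ``if'' part follows from Theorem~\ref{thm:conlon}.

For the converse we use the counting argument of Lov\'asz~\cite{lovasz}. Fix $p$. The modules $\F_p\Omega$ and $\F_p\Omega'$ have equally many homomorphisms to each finite $\F_pK$-module $G$. Sorting homomorphisms by their image and using induction on $|G|$, they have equally many surjections onto $G$. Each is therefore a quotient of the other, and they are isomorphic. An isomorphism is an invertible matrix over $\F_p$ that is constant on the $K$-orbits of $\Omega\times\Omega'$. Lift it to a matrix over $\Z_p$ that is constant on these orbits. The determinant of the lift is a unit, so $\Z_p\Omega\cong\Z_p\Omega'$. Now apply Theorem~\ref{thm:conlon} for each $p$.
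\end{proof}

Let $\mu$ be the M\"obius function of the subgroup lattice of $K$. For a $K$-module $G$ define a vector $\uu(G)$ of positive reals by
\begin{equation}\label{eq:u}
u_C(G)=\prod_{L\le C}|G^L|^{\,|L|\mu(L,C)/|N_K(C)|}\qquad(C\in\cC).
\end{equation}
The exponents are the coefficients of the idempotents of the Burnside algebra~\cite{gluck}, and relations like the second one below are known from work of Boltje~\cite{boltje}.

\begin{lemma}\label{lem:u}
For every $K$-module $G$ and every $H\le K$,
\[
|G^H|=\prod_{C\in\cC}u_C(G)^{|(K/H)^C|}.
\]
If $H$ is not hypoelementary, then $\prod_{L\le H}|G^L|^{|L|\mu(L,H)}=1$.
\end{lemma}

\begin{proof}
Consider the integer matrix with entries $|(K/H)^C|$, whose rows are indexed by all conjugacy classes of subgroups $H$ and whose columns are indexed by $\cC$. An integer vector $(n_H)$ in its left kernel describes a difference of two $K$-sets to which Lemma~\ref{lem:maps} applies. Hence $\sum_H n_H\log|G^H|=0$. Such vectors span the real left kernel, so there are reals $\lambda_C$ with
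\[
\log|G^H|=\sum_{C\in\cC}|(K/H)^C|\,\lambda_C\qquad\text{for all }H\le K.
\]
Extend $\lambda$ to all subgroups, constant on conjugacy classes and zero on subgroups that are not hypoelementary. The number $|H|\,|(K/H)^C|$ equals $|N_K(C)|$ times the number of conjugates of $C$ contained in $H$. Therefore $|H|\log|G^H|=\sum_{L\le H}|N_K(L)|\lambda_L$, and M\"obius inversion gives
\[
|N_K(H)|\lambda_H=\sum_{L\le H}\mu(L,H)\,|L|\log|G^L| .
\]
Both assertions follow.
\end{proof}

\section{Tutte polynomials for gain graphs}\label{sec:poly}

\subsection{The polynomial with all holonomy variables}

Variables with a subgroup as subscript are indexed by conjugacy classes of finitely generated subgroups of $K$. The subscript $1$ denotes the trivial subgroup.

\begin{definition}
For a $K$-gain graph $\Phi$, put
\begin{align*}
T_\Phi(X,Y,\mathbf Z)&=\sum_{A\subseteq E}(X-1)^{k(A)-k(E)}(Y-1)^{|A|-|V|+k_b(A)}\prod_{H\in\cH(A),\,H\ne1}(Z_H-1),\\
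Q_\Phi(v,\x)&=\sum_{A\subseteq E}v^{|A|}\prod_{H\in\cH(A)}x_H .
\end{align*}
\end{definition}

Both are invariant under switching. For $K=\{\pm1\}$ the first is the trivariate Tutte polynomial of~\cite{glrv}. The second is another normalization of the first. Comparing terms,
\begin{equation}\label{eq:QT}
Q_\Phi(v,\x)=(X-1)^{k(E)}(Y-1)^{|V|}\,T_\Phi(X,Y,\mathbf Z)
\end{equation}
when $v=Y-1$, $x_1=(X-1)(Y-1)$ and $x_H=(X-1)(Z_H-1)$ for $H\ne1$. For a $K$-set $S$ we write $\x(S)$ for the point with coordinates $x_H=|S^H|$.

\subsection{The dichromate}

\begin{definition}
Let $K$ be finite. The \emph{dichromate} of a $K$-gain graph $\Phi$ is
\[
D_\Phi(v,\uu)=\sum_{A\subseteq E}v^{|A|}\prod_{C\in\cC}u_C^{|\Omega_A^C|}.
\]
\end{definition}

The exponent of $u_C$ is the number of components of the covering graph of $(V,A)$ that $C$ maps to themselves. For trivial $K$ we get $\sum_A v^{|A|}u_1^{k(A)}$, a standard form of the Tutte polynomial. For a signed graph the exponents of $u_1$ and $u_K$ are $k(A)+k_b(A)$ and $k(A)-k_b(A)$. In general
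\begin{equation}\label{eq:DQ}
D_\Phi(v,\uu)=Q_\Phi(v,\x)\qquad\text{with}\qquad x_H=\prod_{C\in\cC}u_C^{|(K/H)^C|}.
\end{equation}
Lemma~\ref{lem:u} therefore gives, for every $K$-module $G$,
\begin{equation}\label{eq:DG}
Q_\Phi(v,\x(G))=D_\Phi(v,\uu(G)).
\end{equation}

\paragraph{Related work on Tutte polynomials for gain graphs}
Zaslavsky's dichromatic polynomials~\cite{zas95} record only whether a component is balanced, and so does the trivariate polynomial. In~\cite{zas09} he counts colorings from a $K$-set by the fixed points of holonomy groups, and obtains multivariate polynomials by letting the multiplicities of orbits vary. The polynomial $Q_\Phi$ should be regarded as that construction with fixed-point counts as the variables, and we claim no novelty for it or for its recurrence. The polynomial of Forge and Zaslavsky~\cite{fz} concerns a different refinement, by vertex weights. We have not found $D_\Phi$, the general tension formula or the optimality theorems in the literature.

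\section{Deletion-contraction}\label{sec:dc}

A non-loop edge $e$ can be given gain $1$ by switching. We then define $\Phi/e$ by contracting $e$ and keeping all other gains.

\begin{proposition}\label{prop:dc}
\begin{enumerate}
\item[(a)] $Q_{\Phi\sqcup\Psi}=Q_\Phi Q_\Psi$.
\item[(b)] If $e$ is a non-loop edge of gain $1$, then $Q_\Phi=Q_{\Phi\backslash e}+vQ_{\Phi/e}$.
\item[(c)] Let $\Gamma$ be a graph with all gains $1$, and form $\Phi\vee\Gamma$ by identifying one vertex of $\Gamma$ with one of $\Phi$. Then $T_{\Phi\vee\Gamma}=T_\Phi\,T_\Gamma(X,Y)$, where $T_\Gamma$ is the ordinary Tutte polynomial.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) is immediate. For (b), split the sum according to whether $e\in A$, and note that contracting $e$ preserves the holonomy group of its component. For (c), each of $|V|$, $k(A)$ and $k_b(A)$ is the sum of the corresponding numbers for $\Phi$ and $\Gamma$, less one. The nontrivial holonomy groups are those contributed by $\Phi$.
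\end{proof}

The next lemma says that different points cannot cancel one another, even on full gain graphs.

\begin{lemma}\label{lem:indep}
Let $\x_1,\dots,\x_m$ be distinct points, and suppose that $\sum_j\gamma_jQ_\Phi(-1,\x_j)=0$ for every full $\Phi$. Then $\gamma_jQ_\Phi(-1,\x_j)=0$ for every $j$ and every full $\Phi$.
\end{lemma}

\begin{proof}
We first show that the relation holds for $\Phi\sqcup\Psi$ whenever $\Phi$ is full, by induction on the number of components of $\Psi$. Join $\Phi$ to a component of $\Psi$ by an edge $e$ of gain $1$, obtaining $\Phi'$. At $v=-1$ we have $Q_{\Phi\sqcup\Psi}=Q_{\Phi'}+Q_{\Phi'/e}$. Both $\Phi'$ and $\Phi'/e$ have a full component and fewer other components, which completes the induction. Thus
\[
\sum_j\gamma_jQ_\Phi(-1,\x_j)\,Q_\Psi(-1,\x_j)=0\qquad\text{for all }\Psi .
\]
The functions $\Psi\mapsto Q_\Psi(-1,\x_j)$ are multiplicative under disjoint union, so by Dedekind's lemma it suffices to show that they are distinct. For a finite set $B\subseteq K$, let $\Lambda_B$ be a single vertex carrying one loop of each gain in $B$. Then $Q_{\Lambda_B}(-1,\x)=\sum_{A\subseteq B}(-1)^{|A|}x_{\langle A\rangle}$. Inverting gives $x_{\langle B\rangle}=\sum_{A\subseteq B}(-1)^{|A|}Q_{\Lambda_A}(-1,\x)$, so the function determines the point.
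\end{proof}

\section{Flows}\label{sec:flows}

Let $G$ be a $K$-module. A \emph{$G$-flow} of $\Phi$ is a map $f$ from arcs to $G$ such that
\[
f(\bar e)=-\varphi(e)^{-1}f(e)\quad\text{for every arc }e,\qquad\sum_{e:\,e^-=w}f(e)=0\quad\text{for every }w\in V.
\]
For $K=\{\pm1\}$ acting by negation these are the flows of~\cite[Section 5]{glrv}. Switching by $\eta$ carries $f$ to the flow $e\mapsto\eta(e^-)^{-1}f(e)$, which has the same zeros. Let $q_\Phi(G)$ be the number of nowhere-zero $G$-flows.

We consider flows only for abelian $G$. Otherwise the vertex condition needs a cyclic order at each vertex, as in~\cite{maps}, and this is not part of the data of a gain graph.

\begin{theorem}\label{thm:flows}
For every group $K$, every $K$-module $G$ and every $K$-gain graph $\Phi$,
\begin{equation}\label{eq:flowenum}
\sum_{f}(1+\xi)^{|\{e\in E:f(e)=0\}|}=\xi^{|E|}\,|G|^{-|V|}\,Q_\Phi\big(|G|/\xi,\,\x(\widehat G)\big),
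\end{equation}
where the sum is over all $G$-flows. In particular,
\[
q_\Phi(G)=(-1)^{|E|-|V|+k(E)}\,T_\Phi\big(0,\,1-|G|,\,(1-|G_H|)_H\big).
\]
If $K$ is finite, then $q_\Phi(G)=(-1)^{|E|}|G|^{-|V|}D_\Phi(-|G|,\uu(\widehat G))$.
\end{theorem}

\begin{proof}
The flows that vanish outside $A$ form the kernel of the map $\partial:\bigoplus_AG\to\bigoplus_VG$ that sends $g$ on the edge $e$ to $g$ at $e^-$ minus $\varphi(e)^{-1}g$ at $e^+$. Switch so that a spanning tree of each component of $(V,A)$ has all gains $1$. In the cokernel of $\partial$, the tree edges identify the copies of $G$ within a component. The other edges impose the relations $g=ag$ for a set of generators $a$ of its holonomy group. The cokernel is therefore $\bigoplus_{H\in\cH(A)}G_H$, and
\begin{equation}\label{eq:allflows}
|\ker\partial|=|G|^{|A|-|V|}\prod_{H\in\cH(A)}|G_H| .
\end{equation}
The left side of~\eqref{eq:flowenum} is the sum of these numbers with weights $\xi^{|E\setminus A|}$. With~\eqref{eq:dual} this proves~\eqref{eq:flowenum}. Now put $\xi=-1$ and use~\eqref{eq:QT} and~\eqref{eq:DG}.
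\end{proof}

For negation we have $G_K=G/2G$, and we recover~\cite[Theorem 5.3]{glrv}. Tutte's theorem that the number of nowhere-zero flows depends only on $|G|$ takes the following form.

\begin{corollary}\label{cor:tutte}
Let $K$ be finite and let $G,G'$ be $K$-modules. Then $q_\Phi(G)=q_\Phi(G')$ for every $\Phi$ if and only if $|G_C|=|G'_C|$ for every hypoelementary $C\le K$.
\end{corollary}

\begin{proof}
By~\eqref{eq:dual} and~\eqref{eq:u}, the numbers $|G_C|$ determine $|G|$ and $\uu(\widehat G)$, and hence $q_\Phi(G)$. Conversely, summing $q$ over spanning subgraphs gives the number of all flows. By~\eqref{eq:allflows}, this is $|G|$ for a loop of gain $1$ and $|G|^{|C|-1}|G_C|$ for the bouquet $\Lambda_C$.
\end{proof}

\section{Colorings}\label{sec:colorings}

Let $S$ be a nonempty $K$-set. An edge $e$ is \emph{improper} for a coloring $c:V\to S$ if $c(e^-)=\varphi(e)c(e^+)$. Let $\chi_\Phi(S)$ be the number of \emph{proper} colorings, those with no improper edge. The expansion of $\chi_\Phi(S)$ below is Zaslavsky's~\cite{zas09}, and the case $|K|=2$ is~\cite[Theorem 6.5]{glrv}. We include the short proof.

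\begin{theorem}\label{thm:colorings}
For every $K$-gain graph $\Phi$,
\begin{equation}\label{eq:colenum}
\sum_{c:V\to S}(1+v)^{|\{e\in E:\ e\text{ improper for }c\}|}=Q_\Phi(v,\x(S)).
\end{equation}
In particular,
\[
\chi_\Phi(S)=(-1)^{|V|-k(E)}|S|^{k(E)}\,T_\Phi\Big(1-|S|,\,0,\,\Big(1-\frac{|S^H|}{|S|}\Big)_H\Big).
\]
If $K$ is finite and $G$ is a $K$-module, then $\chi_\Phi(G)=D_\Phi(-1,\uu(G))$.
\end{theorem}

\begin{proof}
Suppose that every edge of $A$ is improper. On a component of $(V,A)$, the coloring is determined by the color of one vertex. A color extends to the component exactly when it is fixed by the holonomy group at that vertex. So there are $\prod_{H\in\cH(A)}|S^H|$ such colorings, and summing with weights $v^{|A|}$ gives~\eqref{eq:colenum}. Put $v=-1$ and use~\eqref{eq:QT} and~\eqref{eq:DG}.
\end{proof}

\section{Tensions and potential differences}\label{sec:tensions}

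Let $G$ be a $K$-group, written multiplicatively, with action $g\mapsto{}^ag$. We regard $G$ and $K$ as subgroups of $G\rtimes K$, so that $aga^{-1}={}^ag$. A map $f:E\to G$ defines gains in $G\rtimes K$ by $\tilde f(e)=f(e)\varphi(e)$ and $\tilde f(\bar e)=\tilde f(e)^{-1}$.

\begin{definition}
The map $f$ is a \emph{$G$-tension} if $\tilde f(W)=1$ for every closed walk $W$ with $\varphi(W)=1$. It is \emph{nowhere-zero} if it never takes the value $1$. The number of nowhere-zero $G$-tensions is denoted by $t_\Phi(G)$.
\end{definition}

The condition on a walk $e_1e_2e_3\cdots$ reads $f(e_1)\cdot{}^{\varphi(e_1)}f(e_2)\cdot{}^{\varphi(e_1e_2)}f(e_3)\cdots=1$, where $f(e)=\tilde f(e)\varphi(e)^{-1}$ for every arc. For signed graphs the definition therefore agrees with that of~\cite{chen09,glrv}, by~\cite[Proposition 7.5]{glrv}.

Being nowhere-zero means that no $\tilde f(e)$ lies in $K$. Hence $t_\Phi(G)$ is independent of the orientation and invariant under switching. It is multiplicative over components, and unchanged if $K$ is replaced by a subgroup containing all the gains. So it suffices to treat full gain graphs, just as~\cite{glrv} treats connected unbalanced signed graphs. We accordingly assume in this section that $K$ is finitely generated.

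\subsection{Tensions and colorings}

We use the standard twisting construction of nonabelian cohomology~\cite[Chapter I, Section 5]{serre}. A \emph{cocycle} is a map $z:K\to G$ with $z(ab)=z(a)\,{}^az(b)$. Equivalently, $\sigma_z(a)=z(a)a$ is a homomorphism $K\to G\rtimes K$. The cocycles form a finite set $Z^1(K,G)$. Let ${}_zG$ be the set $G$ with the action
\[
a*g=z(a)\,{}^ag .
\]

\begin{proposition}\label{prop:param}
Let $\Phi$ be full. For $z\in Z^1(K,G)$ and $c:V\to G$ put
\[
f_{z,c}(e)=c(e^-)^{-1}\,z(\varphi(e))\,{}^{\varphi(e)}c(e^+).
\]
Then $(z,c)\mapsto f_{z,c}$ is a $|G|$-to-one map onto the set of $G$-tensions. Moreover $f_{z,c}(e)=1$ if and only if $e$ is improper for $c$ as a coloring from ${}_zG$.
\end{proposition}

\begin{proof}
The last statement is immediate. The equality $f=f_{z,c}$ is equivalent to
\begin{equation}\label{eq:walk}
\tilde f(W)=c(w)^{-1}\,\sigma_z(\varphi(W))\,c(w')
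\end{equation}
for all single edges $W$, and so for all walks $W$, where $W$ runs from $w$ to $w'$. In particular $f_{z,c}$ is a tension.

Fix a vertex $r$, a tension $f$ and $g\in G$. We show that exactly one pair $(z,c)$ has $f_{z,c}=f$ and $c(r)=g$. Equation~\eqref{eq:walk} forces
\[
\sigma_z(\varphi(W))=g\tilde f(W)g^{-1},\qquad c(w)=\sigma_z(\varphi(P))^{-1}g\tilde f(P)
\]
for every closed walk $W$ at $r$ and every walk $P$ from $r$ to $w$. Since $\Phi$ is full, this proves uniqueness.

For existence, take these formulas as definitions. If $W,W'$ are closed walks at $r$ with the same gain, then $W$ followed by the reverse of $W'$ has gain $1$, so $\tilde f(W)=\tilde f(W')$. The first formula thus defines a homomorphism $K\to G\rtimes K$. It splits the projection to $K$, so it is $\sigma_z$ for a cocycle $z$. Applying the first formula to $P$ followed by the reverse of another walk $P'$ from $r$ to $w$ shows that $c(w)$ does not depend on $P$. The element $c(w)$ projects to $1$ in $K$, so it lies in $G$, and $c(r)=g$. Finally, extending $P$ by an edge $e$ gives $c(e^+)=\sigma_z(\varphi(e))^{-1}c(e^-)\tilde f(e)$, which is~\eqref{eq:walk} for $e$.
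\end{proof}

\begin{remark}
The \emph{potential differences} are the tensions $f_{1,c}$. Two colorings $c,c'$ give the same one exactly when every edge is improper for $c'c^{-1}$. A full gain graph therefore has $\chi_\Phi(G)/|G^K|$ nowhere-zero potential differences.
\end{remark}

\subsection{Enumeration of nowhere-zero tensions}

Let $\cF(z)$ be the family of finitely generated subgroups of $K$ that fix a point of ${}_zG$. These are the subgroups on which $z$ is a coboundary. If $H$ fixes $g\in{}_zG$, then its fixed points form the coset $gG^H$. Hence
\begin{equation}\label{eq:twist}
|({}_zG)^H|=\begin{cases}|G^H|&\text{if }H\in\cF(z),\\0&\text{otherwise.}\end{cases}
\end{equation}
When $K$ is finite and $G$ is abelian, let $\uu^z(G)$ be obtained from $\uu(G)$ by setting to zero the coordinates indexed by $C\notin\cF(z)$.

\begin{theorem}\label{thm:tensions}
For every $K$-group $G$ and every full $K$-gain graph $\Phi$,
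\[
t_\Phi(G)=\frac1{|G|}\sum_{z\in Z^1(K,G)}\chi_\Phi({}_zG)
=(-1)^{|V|-1}\sum_{z\in Z^1(K,G)}T_\Phi\Big(1-|G|,\,0,\,\Big(1-\frac{|({}_zG)^H|}{|G|}\Big)_H\Big).
\]
If $K$ is finite and $G$ is abelian, then $t_\Phi(G)=|G|^{-1}\sum_zD_\Phi(-1,\uu^z(G))$.
\end{theorem}

\begin{proof}
The displayed equalities follow from Proposition~\ref{prop:param} and Theorem~\ref{thm:colorings}. For the last statement we show that the substitution~\eqref{eq:DQ}, with $0^0=1$, sends $\uu^z(G)$ to $\x({}_zG)$. Recall that $|(K/H)^C|>0$ exactly when a conjugate of $C$ lies in $H$, and note that $\cF(z)$ is closed under conjugation and subgroups.

If $H\in\cF(z)$, none of the altered coordinates occurs in $x_H$. So $x_H=|G^H|$ by Lemma~\ref{lem:u}.

If $H\notin\cF(z)$, we claim that some Sylow subgroup of $H$ is not in $\cF(z)$. Write $G$ additively. If a subgroup $L\le H$ fixes $g\in{}_zG$, then the element $g'=\sum_{aL\in H/L}a*g$ satisfies $[H:L]\,z(b)=g'-bg'$ for all $b\in H$. Thus $[H:L]z$ is a coboundary on $H$. The indices of the Sylow subgroups have greatest common divisor $1$, and the claim follows. A Sylow subgroup is hypoelementary, so $x_H$ has a zero factor. In both cases $x_H$ agrees with~\eqref{eq:twist}.
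\end{proof}

Let $\tau(K,G)$ be the number of distinct families $\cF(z)$. By~\eqref{eq:twist}, it is the number of distinct points occurring in Theorem~\ref{thm:tensions}. It equals $1$ exactly when $K\in\cF(z)$ for all $z$, that is, when $H^1(K,G)$ is trivial.

\begin{example}
Let $K=\{\pm1\}$ act by negation on an abelian group $G$. A cocycle is an arbitrary element $z(-1)\in G$, and $-1$ acts on ${}_zG$ by $g\mapsto z(-1)-g$. This map has $|G|/|2G|$ fixed points if $z(-1)\in2G$ and none otherwise. Hence
\[
t_\Phi(G)=(-1)^{|V|-1}\Big[|2G|\,T_\Phi\big(1-|G|,0,1-\tfrac1{|2G|}\big)+(|G|-|2G|)\,T_\Phi(1-|G|,0,1)\Big],
\]
which is~\cite[Theorem 7.10]{glrv}. For another example, let $K$ be elementary abelian and act trivially on $G=K$. The cocycles are the endomorphisms, and $\cF(z)$ consists of the subgroups of $\ker z$. Here $\tau(K,G)=s(K)$.
\end{example}

\begin{theorem}\label{thm:tau}
Let $G$ be a nontrivial $K$-group. The least $m$ for which there are complex numbers $\gamma_i,\alpha_i,\beta_i$ and points $(X_i,Y_i,\mathbf Z_i)$ such that
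\begin{equation}\label{eq:comb}
t_\Phi(G)=\sum_{i=1}^m\gamma_i\,\alpha_i^{|V|}\beta_i^{|E|}\,T_\Phi(X_i,Y_i,\mathbf Z_i)\qquad\text{for every full }\Phi
\end{equation}
is $\tau(K,G)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:tensions} gives such a formula with $\tau(K,G)$ terms. Conversely, assume~\eqref{eq:comb}, and put $n=|G|\ge2$.

We first discard terms of the wrong form. Attach at a vertex of $\Phi$ a loop, an edge, a pair of parallel edges or a triangle, with all gains $1$. The result is again full. By Proposition~\ref{prop:dc}(c), these four operations multiply the $i$th term of~\eqref{eq:comb} by the four entries of
\[
\theta_i=\big(\beta_iY_i,\ \ \alpha_i\beta_iX_i,\ \ \alpha_i\beta_i^2(X_i+Y_i),\ \ \alpha_i^2\beta_i^3(X_i^2+X_i+Y_i)\big).
\]
By Theorem~\ref{thm:tensions}, they multiply $t_\Phi(G)$ by the entries of
\[
\theta_0=\big(0,\ n-1,\ n-1,\ (n-1)(n-2)\big).
\]
Repeat the operations and take linear combinations. For any polynomial $F$ in four variables, \eqref{eq:comb} remains true when its left side is multiplied by $F(\theta_0)$ and its $i$th term by $F(\theta_i)$. Choose $F$ with $F(\theta_0)=1$ and $F(\theta_i)=0$ whenever $\theta_i\ne\theta_0$. We may thus assume that $\theta_i=\theta_0$ for all $i$.

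The second entry now shows that $\alpha_i\beta_iX_i\ne0$. The first then gives $Y_i=0$ and the third gives $\beta_i=1$. The second and fourth become $\alpha_iX_i=n-1$ and $\alpha_i(X_i+1)=n-2$, so $\alpha_i=-1$ and $X_i=1-n$. By~\eqref{eq:QT} and Theorems~\ref{thm:colorings} and~\ref{thm:tensions}, there are points $\x_i$ such that
\[
\sum_{z}Q_\Phi(-1,\x({}_zG))+\sum_{i=1}^m\gamma_i\,Q_\Phi(-1,\x_i)=0\qquad\text{for every full }\Phi .
\]

Suppose that $m<\tau(K,G)$. Then some $\x({}_zG)$ is not among the $\x_i$, and it has a positive coefficient once equal points are collected. Lemma~\ref{lem:indep} gives $\chi_\Phi({}_zG)=0$ for every full $\Phi$. But we can construct a full gain graph with a proper coloring. Take distinct $g,g'\in{}_zG$ and a vertex $r$ colored $g$, and let $a$ run over a finite generating set of $K$. If $a*g\ne g$, add a loop of gain $a$ at $r$. If $a*g=g$, add a new vertex colored $g'$ and two edges from $r$ to it, with gains $1$ and $a$. Both edges are proper, since $g'\ne g$ and $a*g'\ne a*g=g$. This is a contradiction.
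\end{proof}

\section{The number of variables}\label{sec:variables}

\subsection{Lower bounds}

We use a wide notion of evaluation, so that the bounds do not depend on a normalization.

\begin{definition}
A \emph{polynomial in $d$ variables} for $K$-gain graphs is any assignment $\Phi\mapsto P_\Phi\in\C[y_1,\dots,y_d]$. A function $F$ on $K$-gain graphs is an \emph{evaluation} of $P$ if there is a point $\y\in\C^d$ such that $F(\Phi)=\pi(\Phi)P_\Phi(\y)$ for all $\Phi$. Here $\pi$ may be any nowhere-zero function of $|V|$, $|E|$ and the conjugacy classes of the groups in $\cH(E)$. Both $\y$ and $\pi$ may depend on $F$.
\end{definition}

No recurrence or subset expansion is assumed of $P$. Call nonconjugate subgroups $H_1,\dots,H_m$ \emph{independent} on a class $\cG$ of $K$-groups if the only integer vector $(n_i)$ with $\prod_i|G^{H_i}|^{n_i}=1$ for all $G\in\cG$ is zero.

\begin{lemma}\label{lem:subgroups}
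Let $K$ be finite.
\begin{enumerate}
\item[(a)] The members of $\cC$ are independent on the class of $K$-modules.
\item[(b)] Representatives of all $s(K)$ conjugacy classes of subgroups are independent on the class of $K$-groups.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given a relation with exponents $n_C$, apply Lemma~\ref{lem:maps} to the $K$-sets formed by its positive and negative parts. We get $\sum_Cn_C|(K/C)^{L}|=0$ for every $L\in\cC$. If $L$ has maximum order subject to $n_L\ne0$, only the term $C=L$ is nonzero, a contradiction.

(b) Given a relation with exponents $n_H$, let $L$ have minimum order subject to $n_L\ne0$. Choose a prime $p>|K|$, and let $\Omega$ be the union of $K/L$ and $p-1$ further points fixed by $K$. Let $K$ act on $G=\Sym(\Omega)$ by conjugation. As $L$ fixes at least $p$ points of $\Omega$, the prime $p$ divides $|G^L|$. Any other $H$ with $n_H\neq0$ has no conjugate inside $L$, so it fixes no point of $K/L$. Then $G^H$ preserves both parts of $\Omega$, and its order divides $(p-1)!\,[K:L]!$, which is prime to $p$. Comparing powers of $p$ gives $n_L=0$, a contradiction.
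\end{proof}

\begin{proposition}\label{prop:lower}
Let $K$ be finite. Let $\cG$ be a class of $K$-groups that is closed under finite direct products and contains a nontrivial group $G_0$ having an element with trivial stabilizer. Let $H_1,\dots,H_m$ be independent on $\cG$. Suppose that a polynomial $P$ in $d$ variables has as evaluations $\Phi\mapsto\chi_\Phi(G)$ for every $G\in\cG$, and $\Phi\mapsto q_\Phi(G')$ for some nontrivial module $G'$. Then $d\ge m+1$.
\end{proposition}

\begin{proof}
Distinct monomials in $|G^{H_1}|,\dots,|G^{H_m}|$ are distinct functions on $\cG$, and they are multiplicative under direct products. By Dedekind's lemma, no nonzero polynomial vanishes at all the points $(|G^{H_i}|)_i$ with $G\in\cG$. The same is true for $\cG_0=\{G\times G_0:G\in\cG\}$, since passing to $\cG_0$ only rescales the coordinates.

We now recover these coordinates from gain graphs that share one prefactor. All have vertex set $\{r,w,w'\}$, and their non-loop edges have gain $1$. Let $\Delta$ be the triangle. For $B\subseteq K\setminus\{1\}$, let $\Theta_B$ have two edges $rw$, one edge $rw'$, and a loop at $w$ for each gain in $B$. To each of these graphs add loops at $r$, using every nonidentity gain at least once and never the identity, until there are $2(|K|-1)$ loops in all. The graphs are then full, with three vertices and $2|K|+1$ edges.

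Let $G\in\cG_0$ have order $n\ge2$. Let $\rho>0$ be the number of its elements with trivial stabilizer, and $b_B$ the number moved by every member of $B$. Coloring $r$ first, we find
\[
\chi_\Delta(G)=\rho(n-1)(n-2),\qquad\chi_{\Theta_B}(G)=\rho(n-1)(b_B-1).
\]
Since $b_\emptyset=n$, we have $\chi_{\Theta_\emptyset}(G)-\chi_\Delta(G)=\rho(n-1)\ne0$. By inclusion-exclusion, $|G^H|=\sum_{B\subseteq H\setminus\{1\}}(-1)^{|B|}b_B$. Let $\y_G$ be a point at which $P$ gives $\chi(G)$. The prefactor cancels in ratios, so the rational functions
\[
R_i=\sum_{B\subseteq H_i\setminus\{1\}}(-1)^{|B|}\Big(1+\frac{P_{\Theta_B}}{P_{\Theta_\emptyset}-P_\Delta}\Big)
\]
are defined at $\y_G$ and satisfy $R_i(\y_G)=|G^{H_i}|$ for all $G\in\cG_0$.

Let $R_0$ be the polynomial that $P$ assigns to a single loop of gain $1$. This graph has no proper colorings, so $R_0(\y_G)=0$ for all $G\in\cG_0$. It has a nowhere-zero $G'$-flow, so $R_0\ne0$.

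If $d\le m$, then $R_0,\dots,R_m$ are algebraically dependent in $\C(y_1,\dots,y_d)$. So $F(R_0,\dots,R_m)=0$ for some nonzero polynomial $F$. As $R_0\ne0$, we may assume that $F$ is not divisible by its first variable. Evaluating at $\y_G$ shows that the nonzero polynomial $F(0,\cdot)$ vanishes at $(|G^{H_i}|)_i$ for every $G\in\cG_0$. This contradicts the first paragraph.
\end{proof}

\begin{theorem}\label{thm:variables}
Let $K$ be a finite group.
\begin{enumerate}
\item[(a)] The least number of variables of a polynomial having among its evaluations the numbers of nowhere-zero $G$-flows and of proper $G$-colorings, for every $K$-module $G$, is $h(K)+1$. It is attained by $D_\Phi$.
\item[(b)] If proper $G$-colorings must also be counted for every $K$-group $G$, the least number is $s(K)+1$. It is attained by $Q_\Phi$ and by $T_\Phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds are Theorems~\ref{thm:flows} and~\ref{thm:colorings}. The lower bounds follow from Lemma~\ref{lem:subgroups} and Proposition~\ref{prop:lower}, with $G_0$ the regular module $\F_2K$.
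\end{proof}

A nontrivial group whose order is not prime has nontrivial subgroups of two different prime power orders, so $h(K)\ge3$. Thus three variables suffice exactly when $|K|$ is $1$ or a prime. For signed graphs three are necessary even if only the negation action is considered. Indeed, the groups $\Z/3$ and $\Z/2$ show that the subgroups $1$ and $K$ are independent on that class, and Proposition~\ref{prop:lower} applies with $G_0=\Z/3$.

\begin{example}
The group $S_4$ has $11$ conjugacy classes of subgroups, and all but $S_4$ itself are hypoelementary. The two minima in Theorem~\ref{thm:variables} are therefore $11$ and $12$. Let $C_2$ be generated by a transposition, $V_4$ be the normal four-group, and $D_8$ be a Sylow $2$-subgroup. The relation of Lemma~\ref{lem:u} that saves a variable is
\[
|G^{S_4}|^2\,|G^{C_2}|^2\,|G^{C_3}|\,|G^{V_4}|=|G|\,|G^{S_3}|^2\,|G^{D_8}|^2\,|G^{A_4}| .
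\]
It holds for every module. For $S_4$ acting on itself by conjugation, the two sides are $192$ and $96$.
\end{example}

\begin{corollary}\label{cor:infinite}
Let $K$ be any group. If $K$ has a smallest normal subgroup $N$ of finite index, the two minima of Theorem~\ref{thm:variables} are $h(K/N)+1$ and $s(K/N)+1$. Otherwise no finite number of variables suffices in either case.
\end{corollary}

\begin{proof}
Let $\bar K$ be a finite quotient of $K$. In the proof of Proposition~\ref{prop:lower} for $\bar K$, replace each gain by a fixed lift to $K$, lifting $1$ to $1$. The graphs $\Delta$ and $\Theta_B$ still share one holonomy group, and their colorings from $\bar K$-groups are unchanged. So the lower bounds for $\bar K$ hold for $K$. If $N$ exists, every action on a finite set factors through $K/N$. Reducing gains modulo $N$ then gives the matching upper bounds.

Otherwise $K$ has an infinite descending chain of normal subgroups of finite index. It suffices to prove that $h(L)>h(\bar L)$ whenever $L\to\bar L$ is a surjection of finite groups with nontrivial kernel. Let $\bar C=\bar M\langle\bar a\rangle\le\bar L$, where $\bar M$ is a normal $p$-subgroup of $\bar C$. A Sylow $p$-subgroup $M$ of the preimage of $\bar M$ maps onto $\bar M$. By the Frattini argument, some $a$ normalizing $M$ maps into $\bar M\bar a$. Then $M\langle a\rangle$ is hypoelementary and maps onto $\bar C$. So the induced map on classes of hypoelementary subgroups is surjective. It is not injective, because the trivial subgroup and a subgroup of prime order in the kernel have the same image.
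\end{proof}

\subsection{What the dichromate records}

Finally, $D_\Phi$ contains nothing beyond the enumerative information it was built to carry.

\begin{theorem}
Let $K$ be finite, and let $\Phi,\Psi$ be $K$-gain graphs with the same numbers of vertices and edges. The following are equivalent.
\begin{enumerate}
\item[(i)] $D_\Phi=D_\Psi$.
\item[(ii)] For every $K$-module $G$ and every $j$, they have equally many $G$-flows vanishing on exactly $j$ edges.
\item[(iii)] For every $K$-module $G$ and every $j$, they have equally many $G$-colorings with exactly $j$ improper edges.
\end{enumerate}
\end{theorem}

\begin{proof}
Every module is isomorphic to the dual of a module. So by~\eqref{eq:DG}, \eqref{eq:flowenum} and~\eqref{eq:colenum}, each of (ii) and (iii) says that $D_\Phi(v,\uu(G))=D_\Psi(v,\uu(G))$ for all $G$. Every monomial in $\uu$ that occurs in either polynomial has the form $\prod_Cu_C^{|\Omega^C|}$ for a $K$-set $\Omega$. By Lemma~\ref{lem:u} its value at $\uu(G)$ is $|\Map_K(\Omega,G)|$. By Lemma~\ref{lem:maps}, distinct monomials give distinct multiplicative functions of $G$. Dedekind's lemma, applied to the coefficient of each power of $v$, now gives (i). The converse is immediate.
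\end{proof}

\end{document}
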